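# Fast rotation without Strichartz estimates: a short proof of long-time solvability for the Euler–Coriolis equations in borderline Besov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angulo-Castillo and Ferreira proved that the 3D Euler equations with Coriolis force are locally solvable in $B^{5/2}_{2,1}$, uniformly in the speed of rotation, and solvable on any given time interval in $B^{7/2}_{2,1}$ if the rotation is fast enough. We give a short, self-contained proof of both statements. It uses no Strichartz or stationary-phase estimate, no paraproducts, no viscous approximation and no blow-up criterion. The same argument gives long-time solvability for every datum in the critical space $B^{5/2}_{2,1}$.

## 1. Introduction

Let $\mathbb P$ be the Leray projection on $\mathbb R^3$, let $e_3=(0,0,1)$, and let $\Omega\in\mathbb R$. We consider real vector fields solving

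$$
\partial_tu+\Omega\,\mathbb P(e_3\times u)+\mathbb P(u\cdot\nabla u)=0,\qquad \nabla\cdot u=0,\qquad u(0)=u_0. \tag{1}
$$

Write $B^s=B^s_{2,1}(\mathbb R^3)$.

**Theorem.** *Let $s\ge 5/2$ and $0<T<\infty$, and let $u_0\in B^s$ be divergence free. Then (1) has a unique solution*

$$
u\in C([0,T];B^s)\cap C^1([0,T];B^{s-1})
$$

*in each of the following cases.*

**(a)** *$\Omega\in\mathbb R$ is arbitrary and $T\|u_0\|_{B^{5/2}}\le c$, where $c>0$ depends only on $s$.*

**(b)** *$T$ is arbitrary and $|\Omega|\ge\Omega_0$. If $s>5/2$, then $\Omega_0$ depends only on $s$, $T$ and $\|u_0\|_{B^s}$. If $s=5/2$, it depends on $T$ and $u_0$.*

Case (a) with $s=5/2$ and case (b) with $s=7/2$ are exactly parts (i) and (ii) of Theorem 1.1 of Angulo-Castillo and Ferreira [2].

### Previous results

For $\Omega=0$, local solvability in $B^{5/2}$ is due to Chae [6] and Zhou [15]. For fast rotation, Dutrifoy [8] obtained a lifespan of at least order $\log\log|\Omega|$. Koh, Lee and Takada [10] proved Strichartz estimates for the linear flow and deduced long-time solvability in $H^s$, $s>7/2$. The paper [2] carries their scheme to the borderline Besov spaces.

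Takada [13] proved long-time solvability in $H^s$ for all $s>5/2$, and bounded the required speed for data in $H^{7/2}$. Jia and Wan [9] treated $H^s$, $s>5/2$, under a weaker condition on $|\Omega|$. See [11] for a recent account and for the local theory in $B^s_{p,r}$. All proofs of long-time solvability known to me rest on dispersive or Strichartz estimates.

### What is new

The proofs in [2, 10] make $\int_0^T\|\nabla u\|_{L^\infty}dt$ small. This needs both Strichartz estimates and commutator estimates in terms of $\|\nabla u\|_{L^\infty}$.

We show only that $u$ is close to the linear flow in $L^2$. The linear flow preserves the Besov norm. A crude energy estimate shows that each high-frequency tail of $u$ grows by at most a fixed factor. Together these facts close a bootstrap. Since only crude estimates are needed, each can be proved in a few lines.

| Ingredient of [2] | Replacement here |
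|---|---|
| Quoted Besov product and commutator estimates | Two pointwise inequalities for a weight (Lemma 1) |
| Quoted Strichartz estimates | Cauchy–Schwarz and dominated convergence (Lemma 3) |
| Viscous approximation and heat estimates | An ordinary differential equation in $L^2$ |
| Weak compactness and a time-continuity lemma | A Cauchy sequence in $C([0,T];B^s)$ |
| Blow-up criterion and continuation | One bootstrap for both (a) and (b) |

The proof uses only Plancherel's theorem, the inequalities of Cauchy–Schwarz, Young and Gronwall, basic measure theory, and the Picard–Lindelöf theorem.

Case (b) with $s=5/2$ comes at no extra cost, and I have not found it in the literature. As in the statement in [2], no growth rate is claimed for $\Omega_0$. The Strichartz method does give explicit rates, which I do not pursue.

### Ideas borrowed

Frequency truncation and the $L^2$ stability estimate are classical; see [4]. So is estimating commutators by Young's inequality on the Fourier side. The quantities $E_j$ below are, up to constants, values of Peetre's $K$-functional [5]. We use them as frequency envelopes in the manner of Tao [14]; see also [1]. Comparison with the linear flow is standard for rotating fluids [7]. Lemma 3 adapts the proof of Wiener's theorem on measures without atoms, and is in the spirit of the averaging methods of [3, 12]. No result from these works is assumed.

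## 2. A convenient norm

Write $f(x)=\int e^{ix\cdot\xi}\hat f(\xi)\,d\xi$, so that $\widehat{fg}=\hat f*\hat g$ and $\|f\|_{L^\infty}\le\|\hat f\|_{L^1}$. Put $\|f\|=\|\hat f\|_{L^2}$. On real fields this is the norm of the inner product $(f,g)=(2\pi)^{-3}\int f\cdot g\,dx$. Let $\langle\xi\rangle=1+|\xi|$.

Fix $s\ge5/2$ and $k=\lfloor s\rfloor+1$. Constants $C$ depend only on $s$. For integers $j\ge0$ and for $3/2\le\sigma\le s$, define

$$
m_j(\xi)=\min\{1,2^{-j}\langle\xi\rangle\}^k,\qquad E_j(f)=\|m_j\hat f\|_{L^2},\qquad |f|_\sigma=\sum_{j\ge0}2^{j\sigma}E_j(f).
$$

Thus $E_j(f)$ measures the part of $f$ at frequencies above $2^j$, and $E_j(f)\le\|f\|$.

The norm $|\cdot|_\sigma$ is equivalent to that of $B^\sigma$. Indeed, let $b_l$ be the $L^2$ norm of $\hat f$ on the shell $2^l\le\langle\xi\rangle<2^{l+1}$. By Plancherel's theorem the usual Besov norm is equivalent to $\sum_{l\ge0}2^{l\sigma}b_l$. Moreover,

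$$
b_j\le E_j(f)\le\sum_{l\ge0}\min\{1,2^{k(l+1-j)}\}\,b_l .
$$

Multiplying by $2^{j\sigma}$ and summing in $j$ gives the equivalence, because $0<\sigma<k$.

The description by shells, with Cauchy–Schwarz on each shell for the second inequality, also gives

$$
\|\langle\xi\rangle^\sigma\hat f\|_{L^2}\le C|f|_\sigma,\qquad \|\hat f\|_{L^1}\le C|f|_{3/2},\qquad |\nabla f|_{\sigma-1}\le C|f|_\sigma, \tag{2}
$$

the last for $\sigma\ge5/2$.

**Lemma 1.** *For $5/2\le\sigma\le s$ and $j\ge0$,*

$$
|u\cdot\nabla v|_{\sigma-1}\le C|u|_\sigma|v|_\sigma, \tag{3}
$$

$$
\|m_j(D)(u\cdot\nabla u)-u\cdot\nabla m_j(D)u\|\le C_1|u|_{5/2}\,E_j(u), \tag{4}
$$

*where $C_1$ depends only on $s$.*

*Proof.* Write $m=m_j$. We claim that

$$
m(\xi+\eta)\le2^k\big(m(\xi)+m(\eta)\big), \tag{5}
$$

$$
|\eta|\,|m(\xi+\eta)-m(\eta)|\le2^k\big(|\xi|\,m(\eta)+|\eta|\,m(\xi)\big). \tag{6}
$$

The weight $m$ is a nondecreasing function of $\langle\xi\rangle$, and multiplying $\langle\xi\rangle$ by $\lambda\ge1$ multiplies $m$ by at most $\lambda^k$.

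If $|\eta|\le|\xi|$, then $m(\xi+\eta)$ and $m(\eta)$ both lie in $[0,2^km(\xi)]$. This gives (6) in this case and, by symmetry, (5) in all cases.

Otherwise let $\theta=|\xi|/|\eta|<1$. Then $\langle\xi+\eta\rangle/\langle\eta\rangle\in[1-\theta,1+\theta]$, so

$$
1-2^k\theta\le(1-\theta)^k\le\frac{m(\xi+\eta)}{m(\eta)}\le(1+\theta)^k\le1+2^k\theta .
$$

This gives (6) again.

By (5) and Young's inequality,

$$
E_j(fg)\le2^k\big(E_j(f)\|\hat g\|_{L^1}+\|\hat f\|_{L^1}E_j(g)\big).
$$

Summing with weights $2^{j(\sigma-1)}$ and using (2) gives (3).

The Fourier transform at $\zeta$ of the commutator in (4) is

$$
\int\big(m(\zeta)-m(\eta)\big)\,\big(i\eta\cdot\hat u(\zeta-\eta)\big)\,\hat u(\eta)\,d\eta .
$$

By (6) with $\xi=\zeta-\eta$, its modulus is at most $2^{k+1}\big(|\widehat{\nabla u}|*|m\hat u|\big)(\zeta)$. Young's inequality and (2) give (4). ∎

## 3. The truncated equation

For $1\le N\le\infty$, let $J_N$ be the Fourier projection onto $\{|\xi|\le N\}$, with $J_\infty=I$. Let $X_N$ be the closed subspace of $L^2$ of real divergence-free fields with $J_Nu=u$. Consider in $X_N$ the equation

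$$
\mathcal E_N(u):=\partial_tu+\Omega\,\mathbb P(e_3\times u)+J_N\mathbb P(u\cdot\nabla u)=0 .
$$

For $N=\infty$ this is (1). The projections $\mathbb P$ and $J_N$ commute with $m_j(D)$, do not increase any $E_j$, and disappear when we pair with an element of $X_N$. We also have the usual cancellations

$$
(e_3\times w,w)=0,\qquad (u\cdot\nabla w,w)=0 \tag{7}
$$

for real $w\in H^1$ and real, bounded, divergence-free $u$.

For $N<\infty$ and $u,v\in X_N$ we have $\|u\cdot\nabla v\|\le CN^{5/2}\|u\|\|v\|$. So $\mathcal E_N(u)=0$ is an ordinary differential equation in $X_N$ whose vector field is Lipschitz on bounded sets. By (7) it conserves $\|u\|$. It therefore has a global solution

$$
u^N\in C^1([0,\infty);X_N),\qquad u^N(0)=J_Nu_0 .
$$

On $X_N$ each norm $|\cdot|_\sigma$ is equivalent to $\|\cdot\|$, so $u^N$ is continuous with values in $B^s$.

Apply $m_j(D)$ to the equation and pair with $m_j(D)u^N\in X_N$. By (7) and (4),

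$$
\tfrac12\tfrac{d}{dt}E_j(u^N)^2\le C_1|u^N|_{5/2}\,E_j(u^N)^2 .
$$

Hence, for all $j$, $N$ and $\Omega$,

$$
E_j(u^N(t))\le E_j(u_0)\,\exp\Big(C_1\int_0^t|u^N|_{5/2}\,dt'\Big). \tag{8}
$$

The next lemma will be used three times: for comparison with the linear flow, for convergence, and for uniqueness.

**Lemma 2.** *Let $1\le N\le\infty$ and $u,v\in C([0,T];B^{5/2})\cap C^1([0,T];X_N)$. Suppose that $\mathcal E_N(u)=0$ and $|v|_{5/2}\le A$ on $[0,T]$. Then*

$$
\sup_{[0,T]}\|u-v\|\le e^{CAT}\Big(\|u(0)-v(0)\|+\int_0^T\|\mathcal E_N(v)\|\,dt\Big).
$$

*Proof.* The difference $w=u-v$ satisfies

$$
\partial_tw+\Omega\,\mathbb P(e_3\times w)+J_N\mathbb P(u\cdot\nabla w+w\cdot\nabla v)=-\mathcal E_N(v).
$$

Pair with $w$. By (7) and the bound $\|\nabla v\|_{L^\infty}\le CA$,

$$
\tfrac12\tfrac d{dt}\|w\|^2\le CA\|w\|^2+\|\mathcal E_N(v)\|\,\|w\| .
$$

Now apply Gronwall's inequality. ∎

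## 4. The linear flow

**Lemma 3.** *Let $a\in B^{5/2}$ be divergence free. The solution of*

$$
\partial_tv+\Omega\,\mathbb P(e_3\times v)=0,\qquad v(0)=a,
$$

*satisfies $|\hat v(t,\xi)|=|\hat a(\xi)|$ and*

$$
\int_0^T\|v(t)\|_{L^\infty}\,dt\le\varepsilon(T,\Omega)\,|a|_{5/2}.
$$

*Here $\varepsilon(T,\Omega)$ does not depend on $a$, and it tends to $0$ as $|\Omega|\to\infty$ for each fixed $T$.*

*Proof.* **The explicit solution.** Put $n=\xi/|\xi|$ and $\omega(\xi)=\xi_3/|\xi|$. The vectors $e_3-\omega n$ and $\hat v$ are both orthogonal to $n$. Their cross product is therefore parallel to $n$, and $\mathbb P$ removes it. The equation becomes $\partial_t\hat v=-\Omega\,\omega\,n\times\hat v$, so

$$
\hat v=\cos(\Omega t\omega)\,\hat a-\sin(\Omega t\omega)\,n\times\hat a .
$$

This is a rotation of $\hat a$ about $n$, which gives $|\hat v|=|\hat a|$.

Let $p(\xi)=\langle\xi\rangle^{-2}$, which belongs to $L^2(\mathbb R^3)$. By the formula and (2), each component of $v$ is a sum of two scalar functions $z$ of the form

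$$
\hat z(t,\xi)=e^{\pm i\Omega t\omega(\xi)}p(\xi)g(\xi),\qquad \|g\|_{L^2}\le C|a|_{5/2}.
$$

It suffices to estimate one such $z$.

**Squaring.** For $h\in L^2$ write $h_\xi(\eta)=h(\eta)h(\xi-\eta)$. By Fubini's theorem,

$$
\int\|h_\xi\|_{L^2}^2\,d\xi=\|h\|_{L^2}^4. \tag{9}
$$

With $\phi_\xi(\eta)=\omega(\eta)+\omega(\xi-\eta)$, we have

$$
\widehat{z^2}(t,\xi)=\int e^{\pm i\Omega t\phi_\xi(\eta)}\,p_\xi(\eta)\,g_\xi(\eta)\,d\eta .
$$

Let $G(\lambda)=\big|\int_0^Te^{i\lambda t}dt\big|$, so that $G(\lambda)\le\min\{T,2/|\lambda|\}$. Define

$$
\kappa_\Omega(\xi)=\Big(\iint G\big(\Omega[\phi_\xi(\eta)-\phi_\xi(\eta')]\big)^2\,p_\xi(\eta)^2\,p_\xi(\eta')^2\,d\eta\,d\eta'\Big)^{1/2}.
$$

Expand $|\widehat{z^2}|^2$ as a double integral in $(\eta,\eta')$, integrate in $t$, and apply Cauchy–Schwarz in $(\eta,\eta')$. This gives

$$
\int_0^T|\widehat{z^2}(t,\xi)|^2\,dt\le\kappa_\Omega(\xi)\,\|g_\xi\|_{L^2}^2 .
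$$

Now $\|z\|_{L^\infty}^2\le\|\widehat{z^2}\|_{L^1}$. By Cauchy–Schwarz in $t$, then in $\xi$, and by (9),

$$
\int_0^T\|z\|_{L^\infty}^2\,dt\le T^{1/2}\int\kappa_\Omega(\xi)^{1/2}\|g_\xi\|_{L^2}\,d\xi\le T^{1/2}\|\kappa_\Omega\|_{L^1}^{1/2}\|g\|_{L^2}^2 .
$$

So the stated estimate holds with $\varepsilon(T,\Omega)=CT^{3/4}\|\kappa_\Omega\|_{L^1}^{1/4}$.

**The limit $|\Omega|\to\infty$.** Fix $\xi$ off the vertical axis. We check that every level set of $\phi_\xi$ has measure zero.

Let $\eta$ run over a horizontal circle centred on the vertical axis, at a height $\eta_3\ne\xi_3$. On this circle $\omega(\eta)$ is constant, and $\omega(\xi-\eta)$ is a nonzero constant divided by $|\xi-\eta|$. The distance $|\xi-\eta|$ takes each value at most twice on the circle, so the same is true of $\phi_\xi$. Integrating in cylindrical coordinates shows that the level sets are null.

It follows that $\phi_\xi(\eta)\ne\phi_\xi(\eta')$ for almost every $(\eta,\eta')$. By dominated convergence, $\kappa_\Omega(\xi)\to0$ as $|\Omega|\to\infty$.

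Finally, $\kappa_\Omega(\xi)\le T\|p_\xi\|_{L^2}^2$, which is integrable in $\xi$ by (9). A second application of dominated convergence gives $\|\kappa_\Omega\|_{L^1}\to0$. ∎

## 5. Proof of the theorem

Uniqueness is Lemma 2 with $N=\infty$. For existence we may assume $u_0\ne0$. Set

$$
M=|u_0|_{5/2}\ \text{ in case (a)},\qquad M=|u_0|_s\ \text{ in case (b)},\qquad K=e^{2C_1MT}.
$$

In both cases $|u_0|_{5/2}\le M$.

For $\sigma\in\{5/2,s\}$ and $\delta\ge0$, let

$$
\Theta_\sigma(\delta)=\sum_{j\ge0}2^{j\sigma}\min\{\delta,\,2KE_j(u_0)\}.
$$

Since $u_0\in B^s$, dominated convergence gives $\Theta_\sigma(\delta)\to0$ as $\delta\to0$. Directly from the definition of the norm,

$$
E_j(f),\,E_j(g)\le KE_j(u_0)\ \text{ for all }j\quad\Longrightarrow\quad|f-g|_\sigma\le\Theta_\sigma(\|f-g\|). \tag{10}
$$

### Step 1. A uniform bound

We claim that for all $N<\infty$ and $t\in[0,T]$,

$$
|u^N(t)|_{5/2}\le2M\qquad\text{and}\qquad E_j(u^N(t))\le KE_j(u_0)\ \text{ for all }j. \tag{11}
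$$

Let $[0,\tau]$ be the largest initial subinterval of $[0,T]$ on which the first inequality holds. By (8), the second holds there too. It is enough to show that $|u^N(\tau)|_{5/2}\le3M/2$, since continuity then forces $\tau=T$.

**Case (a).** If $c$ is small enough, then $K\le3/2$. Summing the second inequality in (11) with weights $2^{5j/2}$ gives $|u^N(\tau)|_{5/2}\le KM\le3M/2$.

**Case (b).** Let $v$ be the linear solution of Lemma 3 with $a=J_Nu_0$. It takes values in $X_N$ and satisfies $E_j(v)\le E_j(u_0)$, so $|v|_{5/2}\le M$. Also,

$$
\|\mathcal E_N(v)\|=\|J_N\mathbb P(v\cdot\nabla v)\|\le CM\|v\|_{L^\infty}.
$$

Lemmas 2 and 3 give

$$
\sup_{[0,T]}\|u^N-v\|\le\delta_\Omega:=Ce^{CMT}M^2\,\varepsilon(T,\Omega).
$$

By (10),

$$
|u^N(\tau)|_{5/2}\le|v(\tau)|_{5/2}+|u^N(\tau)-v(\tau)|_{5/2}\le M+\Theta_{5/2}(\delta_\Omega).
$$

Since $\delta_\Omega\to0$ as $|\Omega|\to\infty$, there is $\Omega_0$, independent of $N$, such that $\Theta_{5/2}(\delta_\Omega)\le M/2$ whenever $|\Omega|\ge\Omega_0$. This proves (11).

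To see what $\Omega_0$ depends on when $s>5/2$, note that $E_j(u_0)\le2^{-js}M$. Therefore

$$
\Theta_{5/2}(\delta)\le\sum_{j\ge0}2^{5j/2}\min\{\delta,\,2KM\,2^{-js}\}.
$$

The right side depends only on $s,T,M,\delta$, and it tends to $0$ with $\delta$ because $s>5/2$. So $\Omega_0$ can be chosen in terms of $s$, $T$ and $M$ alone. The argument is unchanged if $M$ is any upper bound for $|u_0|_s$, such as $C\|u_0\|_{B^s}$.

### Step 2. Convergence

Let $N<N'<\infty$. Then $u^N$ takes values in $X_{N'}$, and

$$
\mathcal E_{N'}(u^N)=(J_{N'}-J_N)\,\mathbb P(u^N\cdot\nabla u^N).
$$

By (2), (3) and (11),

$$
\|\mathcal E_{N'}(u^N)\|\le\|(I-J_N)(u^N\cdot\nabla u^N)\|\le CN^{-3/2}M^2. \tag{12}
$$

Similarly, $\|(J_{N'}-J_N)u_0\|\le CN^{-3/2}M$. Lemma 2 gives

$$
\sup_{[0,T]}\|u^{N'}-u^N\|\le LN^{-3/2},
$$

with $L$ independent of $N$ and $N'$. By (10) and (11),

$$
\sup_{[0,T]}|u^{N'}-u^N|_s\le\Theta_s(LN^{-3/2})\longrightarrow0\qquad(N\to\infty).
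$$

Hence $u^N$ converges in $C([0,T];B^s)$ to a real divergence-free field $u$.

By (3) and (12), we may pass to the limit in $L^2$ in the time-integrated equation. This gives

$$
u(t)=u_0-\int_0^t\mathbb P\big(\Omega\,e_3\times u+u\cdot\nabla u\big)\,dt' .
$$

By (3), the integrand is continuous with values in $B^{s-1}$. So $u\in C^1([0,T];B^{s-1})$, and $u$ solves (1). ∎

**Remark.** In case (b), apply (10) with $\sigma=s$ to $u^N$ and $v$, and let $N\to\infty$. If $u_{\rm lin}$ denotes the linear solution with datum $u_0$, we obtain

$$
\sup_{[0,T]}|u-u_{\rm lin}|_s\le\Theta_s(\delta_\Omega)\longrightarrow0\qquad(|\Omega|\to\infty).
$$

Thus the solution approaches the linear flow in the full norm of the data, including at the critical index $s=5/2$.
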